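\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Measures of algebraic independence]{Measures of algebraic independence for values of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove lower bounds for the values of integer polynomials at any transcendence basis of a field $\QQ(z,E_2(z),E_4(z),E_6(z))$ of transcendence degree three. They reduce from $9$ to $2$ the exponent of the logarithmic factor in the measures of Nesterenko and Philippon. For the numbers $\pi$, $e^{\pi}$, $\Gamma(1/4)$, we also reduce from $4$ to $3$ the exponent of the logarithmic height.

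The proof requires no elimination theory and no criterion of algebraic independence. A polynomial with a very small value is used to build a power series with integer coefficients that almost vanishes at many powers of $z$, and this contradicts the growth of that series near the unit circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The measures of Nesterenko and Philippon}

This article is concerned with quantitative forms of the algebraic independence of $\pi$ and $e^{\pi}$.

On the unit disk $D=\{q\in\CC \mid |q|<1\}$, consider the Eisenstein series
\begin{gather*}
E_2(q)=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n},\qquad
E_4(q)=1+240\sum_{n\ge1}\frac{n^3q^n}{1-q^n},\\
E_6(q)=1-504\sum_{n\ge1}\frac{n^5q^n}{1-q^n}.
\end{gather*}
Let $z\in D\setminus\{0\}$ and $\theta=(\theta_1,\theta_2,\theta_3)\in\CC^3$, and assume that
\begin{equation}\label{hyp}
z,\ E_2(z),\ E_4(z),\ E_6(z)\ \text{ are algebraic over }\ \QQ(\theta_1,\theta_2,\theta_3).
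\end{equation}
By Nesterenko's theorem \cite{nes96}, the numbers $\theta_1,\theta_2,\theta_3$ are then algebraically independent. The best known example is $z=e^{-2\pi}$, for which
\begin{equation}\label{cm}
E_2(z)=\frac{3}{\pi},\qquad E_4(z)=\frac{3\,\Gamma(1/4)^8}{(2\pi)^6},\qquad E_6(z)=0,
\end{equation}
so that one may take $\theta=(e^{\pi},\pi,\Gamma(1/4))$.

The problem we study is how small $P(\theta)$ can be for a non-zero polynomial $P\in\ZZ[Y_1,Y_2,Y_3]$. Let $H(P)$ be the largest absolute value of a coefficient of $P$. Choose an integer $d\ge1$ and a real number $h\ge1$ such that $\deg P\le d$ and $\log H(P)\le h$, and put
\begin{equation}\label{size}
\ell=\log(h+d+1),\qquad T=h+d\ell .
\end{equation}
A first lower bound was given in \cite{nes96}. The best ones known to us are due to Nesterenko \cite{nes97} and Philippon \cite{phi98}; see also \cite{NP01} Chapter 3. They read
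\begin{equation}\label{old1}
\log|P(\theta)|\ge -c\,T^4\ell^{9}
\end{equation}
in general, and
\begin{equation}\label{old2}
\log|P(\theta)|\ge -c\,Td^3\ell^{9}
\end{equation}
when $z$ is algebraic, with $c$ depending only on $z$ and $\theta$. In the other direction, the box principle provides, for all large $d$ and $h$, a polynomial $P$ with $\log|P(\theta)|\le -c'hd^3$.

\subsection{Where the logarithms come from}

These measures rest on an auxiliary function $F(q)=A(q,E_2(q),E_4(q),E_6(q))$, where $A$ is an integer polynomial of some large degree $L$ and $F$ has a zero of high order at the origin. The first non-zero Taylor coefficient of $F$ is an integer, and $F$ grows at most like $(1-|q|)^{-O(L)}$. It follows that $F$ cannot come very close to having a zero of order much larger than $L\log L$ at $z$.

One must therefore differentiate about $L\log L$ times before finding a value that is not too small. As the differential equations of the Eisenstein series are not linear, every derivative raises the degree by one. The polynomials obtained in the end have degree about $L\log L$ instead of $L$, and this is the main source of the factor $\ell^9$.

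In Jensen's formula, however, a zero at $z^s$ counts $s$ times as much as a zero at $z$. Thus $L$ derivatives at each of the points $z,z^2,\dots,z^S$ have the same effect as $L\log L$ derivatives at $z$ as soon as $S$ has size $\sqrt{\log L}$. The values at $z^s$ can be reached from the values at $z$ through a Hecke operator, which preserves weights. We shall use this to keep all degrees of size $L$.

\subsection{Our main results}

\subsubsection{Statement of the main theorem}

\begin{theorem}\label{main}
Let $z\in D\setminus\{0\}$ and $\theta\in\CC^3$ satisfy \eqref{hyp}. There is a constant $c>0$, depending only on $z$ and $\theta$, such that every non-zero $P\in\ZZ[Y_1,Y_2,Y_3]$ has the following properties, in the notation \eqref{size}.
\begin{enumerate}
\item In all cases,
\[
\log|P(\theta)|\ge -c\,T^4\ell^2 .
\]
\item If $z$ is algebraic, then
\[
\log|P(\theta)|\ge -c\,Td^3\ell^2 .
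\]
\item If $z$ is algebraic over $\QQ(\theta_1)$, and $E_2(z)$, $E_4(z)$, $E_6(z)$ are algebraic over $\QQ(\theta_2,\theta_3)$, then
\[
\log|P(\theta)|\ge -c\,dT^3\ell^3 .
\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) sharpen \eqref{old1} and \eqref{old2}. Since $d\ell\le T$, the bound in (3) is at least as strong as the bound in (1), and for fixed degree it is only cubic in $\log H(P)$, up to the factor $\ell^3$.

We do not assume in the proof that $P(\theta)\neq0$. Nesterenko's theorem is therefore recovered: if the four numbers in \eqref{hyp} were algebraic over a field $\QQ(\theta_1,\theta_2)$, then $\theta_3=0$ and $P=Y_3$ would contradict (1).

\subsubsection{Two consequences}

By \eqref{cm}, part (3) applies to $z=e^{-2\pi}$.

\begin{coro}
There is an absolute constant $c>0$ such that
\[
\log\big|P\big(e^{\pi},\pi,\Gamma(1/4)\big)\big|\ge -c\,d\,(h+d\ell)^3\,\ell^3
\]
for every non-zero $P\in\ZZ[Y_1,Y_2,Y_3]$. In particular, there is an absolute constant $c'>0$ such that, for all integers $a$ and $b\ge3$,
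\[
\Big|\pi+e^{\pi}-\frac ab\Big|\ge\exp\big(-c'(\log b)^3(\log\log b)^3\big).
\]
\end{coro}

Next, let $z$ be algebraic, and let $\xi$ be a transcendental number which is algebraic over $\QQ(E_2(z),E_4(z),E_6(z))$; an example is the value $J(z)$ of the modular invariant. We may complete $\theta_1=\xi$ to a triple satisfying \eqref{hyp}, and apply part (2) to $P=bY_1-a$.

\begin{coro}\label{coroalg}
For $z$ and $\xi$ as above, there is a constant $c>0$ such that, for all integers $a$ and $b\ge3$,
\[
\Big|\xi-\frac ab\Big|\ge b^{-c(\log\log b)^2}.
\]
\end{coro}

\subsubsection{Proof method}

No vanishing condition is imposed at the origin. The auxiliary function is instead built from $P$, in three steps.
\begin{enumerate}
\item We show that, if $A$ is any non-zero integer polynomial of small height, then one of the first $L$ derivatives of $F$ at one of the points $z^s$ is not too small.
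\item We bound these derivatives by the values at $\theta$ of finitely many integer polynomials which depend linearly on $A$.
\item We count these polynomials modulo multiples of $P$. There are fewer possibilities than there are choices of $A$. The box principle then yields a non-zero $A$ for which all the derivatives in the first step are bounded in terms of $|P(\theta)|$.
\end{enumerate}
The only deep result needed is Nesterenko's multiplicity estimate, recalled as Theorem \ref{zl}.

\subsection{Related work and open problems}

The use of the points $z^s$ together with modular correspondences is due to Barr\'e-Sirieix, Diaz, Gramain, and Philibert \cite{BDGP96}, and it was made quantitative for the pair $(z,J(z))$ by Barr\'e \cite{barre97}. The idea of playing the integrality of the leading coefficient against small derivatives at another point is central in \cite{nes96}; a form of this two-point estimate for Hermitian line bundles of moderate growth is given in \cite{fonseca19} Section 3. Our Proposition \ref{jet} is a version with several points. The counting argument in Lemma \ref{cover} is an instance of Ruzsa's covering argument \cite{ruzsa99}.

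For polynomials in fewer variables, other methods can give much stronger bounds. This is the case for $\pi$ and $\Gamma(1/4)$ (see \cite{bruiltet02} and \cite{NG26}), and for $e^{\pi}$ alone, by the theory of linear forms in logarithms. A proof that $\pi$ has irrationality exponent $2$ is given in \cite{openai26}. None of these results covers polynomials involving both $\pi$ and $e^{\pi}$.

Theorem \ref{main} does not give the optimal measure. In particular, we prove neither that $\log|P(\theta)|\ge-c(h+d)^4$, nor that the numbers in Corollary \ref{coroalg} are not Liouville numbers. Our method loses a logarithm in Proposition \ref{lower}, and these two questions are left open.

\subsection{Organization of this article}

Sections \ref{secjet}, \ref{sechecke}, and \ref{seccount} supply the analytic, the modular, and the combinatorial ingredients, and they can be read in any order. Theorem \ref{main} is deduced from them in Section \ref{secproof}.

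\subsection{Terminology and notation}

\subsubsection{}
For a complex polynomial $P$, we write $H(P)$ for the maximum and $\|P\|$ for the sum of the absolute values of its coefficients. Thus $H(PQ)\le\|P\|H(Q)$ and $\|PQ\|\le\|P\|\|Q\|$. The sum of the positive divisors of an integer $s\ge1$ is denoted by $\sigma(s)$.

\subsubsection{}
For integers $K,L\ge1$, let $\mathcal A(K,L)$ be the group of polynomials $A\in\ZZ[X_0,X_1,X_2,X_3]$ of degree at most $K$ in $X_0$, and of degree at most $L$ in each of $X_1$, $X_2$, $X_3$. We put
\[
F_A(q)=A(q,E_2(q),E_4(q),E_6(q)).
\]

\subsubsection{}
Let $\partial=q\frac{d}{dq}$. Ramanujan's differential equations state that $12\,\partial F_A=F_{vA}$, where
\begin{equation}\label{ram}
v=12X_0\frac{\partial}{\partial X_0}+(X_1^2-X_2)\frac{\partial}{\partial X_1}+4(X_1X_2-X_3)\frac{\partial}{\partial X_2}+6(X_1X_3-X_2^2)\frac{\partial}{\partial X_3}.
\end{equation}

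\subsubsection{}
The $n$th Taylor coefficient of each of $E_2$, $E_4$, $E_6$ is $O(n^5)$. Hence there is an absolute constant $c_1\ge1$ such that
\begin{equation}\label{growth}
|E_k(q)|\le c_1(1-|q|)^{-6}\qquad (q\in D,\ k=2,4,6).
\end{equation}

\section{Jet estimates along a geometric progression}\label{secjet}

We first bound the leading Taylor coefficient of a holomorphic function on $D$ in terms of its growth and of its jets at several powers of a point. For the functions $F_A$, this coefficient is an integer, and we obtain a lower bound for the jets.

\subsection{Bounding the leading coefficient}

\begin{prop}\label{jet}
Let $0<|z|\le1/4$ and $1/2\le r<1$. Let $L,S\ge1$ be integers, and let $\Sigma\subset\{1,\dots,S\}$ have $n\ge1$ elements. Let $F(q)=aq^m+\cdots$, with $a\ne0$, be holomorphic on $D$, and set
\[
\varepsilon=\max_{s\in\Sigma,\ 0\le t<L}|(\partial^tF)(z^s)|.
\]
Then
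\begin{equation}\label{jetineq}
|a|\le 3^L\,2^{-Ln^2}\,r^{-m}\max_{|q|=r}|F(q)|+n\,9^L\,|z|^{-(S+1)m}\,\varepsilon .
\end{equation}
\end{prop}

\begin{proof}
Put
\[
\Psi(q)=\prod_{s\in\Sigma}\Big(1-\frac{q}{z^s}\Big)^{-L},\qquad \eta=q^{-m}F(q)\Psi(q)\frac{dq}{q}.
\]
The form $\eta$ has residue $a$ at the origin. Its other poles are among the points $z^s$, $s\in\Sigma$, all of which lie inside the circle $|q|=r$.

On this circle, we have $|1-q/z^s|\ge2^{2s-1}(1-2\cdot4^{-s})$. Since
\[
\sum_{s\in\Sigma}(2s-1)\ge n^2\qquad\text{and}\qquad\prod_{s\ge1}(1-2\cdot4^{-s})\ge1-\frac23,
\]
we get $|\Psi(q)|\le3^L2^{-Ln^2}$. Thus $\frac{1}{2\pi i}\int_{|q|=r}\eta$ is bounded by the first term on the right of \eqref{jetineq}.

To estimate the residue at $z^s$, write $q=z^se^u$ with $|u|\le1/2$, so that
\[
\eta=z^{-sm}e^{-mu}F(z^se^u)\Psi(z^se^u)\,du .
\]
The only pole of $\Psi(z^se^u)$ in this disk is $u=0$, and it has order $L$. We may therefore replace $F(z^se^u)$ by its Taylor polynomial $\sum_{t<L}(\partial^tF)(z^s)u^t/t!$ without changing the residue. On the circle $|u|=1/2$, this polynomial is bounded by $e^{1/2}\varepsilon$, and $|z^{-sm}e^{-mu}|\le|z|^{-(S+1)m}$. On the same circle, the factors $1-z^{s-s'}e^u$, for $s'\in\Sigma$, satisfy
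\begin{gather*}
|1-e^u|\ge 2-e^{1/2}\ge\frac13,\qquad \prod_{s'<s}|1-z^{s-s'}e^u|\ge1-\frac{e^{1/2}}{3}\ge\frac13,\\
|1-z^{s-s'}e^u|\ge4e^{-1/2}-1\ge1\quad\text{for }s'>s .
\end{gather*}
Hence $|\Psi(z^se^u)|\le9^L$, and the residue has absolute value at most $9^L|z|^{-(S+1)m}\varepsilon$. The residue theorem now gives \eqref{jetineq}.
\end{proof}

\subsection{Integer polynomials in the Eisenstein series}

We control the order of vanishing at the origin by the following result.

\begin{theorem}[Nesterenko, \cite{nes96} Theorem 3]\label{zl}
There is an absolute constant $c_0\ge2$ such that
\[
\ord_{q=0}F_A\le c_0KL^3
\]
for all integers $K,L\ge1$ and all non-zero $A\in\mathcal A(K,L)$.
\end{theorem}

\begin{prop}\label{lower}
There is an absolute constant $\kappa\ge1$ with the following property. Let $0<|z|\le1/4$, let $K,L,S\ge1$ be integers, let $\Lambda\ge\log(3KL)$ be a real number, and let $\Sigma\subset\{1,\dots,S\}$ satisfy $(\#\Sigma)^2\ge\kappa\Lambda$. Then, for every non-zero $A\in\mathcal A(K,L)$ with $\log H(A)\le L\Lambda$,
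\[
\max_{s\in\Sigma,\ 0\le t<L}|(\partial^tF_A)(z^s)|\ge|z|^{\kappa SKL^3}.
\]
\end{prop}

\begin{proof}
Put $M=c_0KL^3$ and $r=1-1/M$. By Theorem \ref{zl}, we can write $F_A=aq^m+\cdots$ with $a\in\ZZ\setminus\{0\}$ and $m\le M$. In particular, $r^{-m}\le4$. Since $\Lambda\ge1$ and $\log M\le\log c_0+3\Lambda$, the bound \eqref{growth} gives
\[
\max_{|q|=r}|F_A(q)|\le(K+1)(L+1)^3e^{L\Lambda}(c_1M^6)^{3L}\le e^{c_2L\Lambda}
\]
with an absolute constant $c_2$.

The first term on the right of \eqref{jetineq} is thus at most $4\cdot3^Le^{c_2L\Lambda}2^{-\kappa L\Lambda}$, which is at most $1/2$ if $\kappa$ is large enough. As $|a|\ge1$, the second term is at least $1/2$. Using $2S\,9^L\le4^{S+2L}\le|z|^{-3SL}$, we obtain
\[
\varepsilon\ge\frac{|z|^{2SM}}{2S\,9^L}\ge|z|^{(2c_0+3)SKL^3}.
\]
It remains to require that $\kappa\ge2c_0+3$.
\end{proof}

\section{Hecke traces of polynomials}\label{sechecke}

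In this section, we bound the jets of $F_A$ at $z^s$ by values at $z$ of other polynomials in the Eisenstein series. What matters is that each derivative requires only $\sigma(s)$ polynomials, and that their degrees in $X_1,X_2,X_3$ remain comparable to those of $A$.

\subsection{The trace and its size}

For $\tau$ in the upper half-plane, write $e_k(\tau)=E_k(e^{2\pi i\tau})$. For an integer $s\ge1$, let $\mathcal M_s$ be the set of the $\sigma(s)$ integer matrices
\[
\gamma=\begin{pmatrix}a&b\\0&\delta\end{pmatrix},\qquad a\delta=s,\qquad 0\le b<\delta .
\]
They represent the cosets $\SL_2(\ZZ)\gamma$ of integer matrices of determinant $s$. We set
\[
\mathbf e_{\gamma}(\tau)=\big(a^2e_2(\gamma\tau),\ a^4e_4(\gamma\tau),\ a^6e_6(\gamma\tau)\big).
\]
The next statement describes the usual action of Hecke operators on quasimodular forms, with the estimates that we need.

\begin{prop}\label{trace}
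For every $s\ge1$, there is a $\QQ$-linear endomorphism $\Tr_s$ of $\QQ[X_1,X_2,X_3]$ such that
\begin{equation}\label{traceformula}
(\Tr_sG)(e_2(\tau),e_4(\tau),e_6(\tau))=\sum_{\gamma\in\mathcal M_s}G(\mathbf e_\gamma(\tau)).
\end{equation}
If $G$ has integer coefficients and degree at most $n$, where $n\ge1$, then $1728^n\Tr_sG$ has integer coefficients and degree at most $3n$, and
\[
\|\Tr_sG\|\le(2s)^{c_3n}\|G\|
\]
for an absolute constant $c_3$.
\end{prop}

\begin{proof}
Give $X_1,X_2,X_3$ the weights $2,4,6$. By linearity, we may assume that $G$ is a monomial with coefficient $1$. Its weight $w$ is at most $6n$. Put $\phi_\gamma(\tau)=a^2e_2(\gamma\tau)-se_2(\tau)$ and
\[
\Phi(\tau,Z)=\sum_{\gamma\in\mathcal M_s}G\big(sZ+\phi_\gamma(\tau),\ a^4e_4(\gamma\tau),\ a^6e_6(\gamma\tau)\big)=\sum_i g_i(\tau)Z^i .
\]

Consider the right action $(f|_k\alpha)(\tau)=(\det\alpha)^k(\alpha_{21}\tau+\alpha_{22})^{-k}f(\alpha\tau)$. For $\gamma\in\mathcal M_s$, we have $(f|_k\gamma)(\tau)=a^kf(\gamma\tau)$. The function $e_2^*(\tau)=e_2(\tau)-3/(\pi\operatorname{Im}\tau)$ is invariant under $\SL_2(\ZZ)$ in weight $2$. Moreover, $\phi_\gamma=e_2^*|_2\gamma-se_2^*$, because $a^2/\operatorname{Im}\gamma\tau=s/\operatorname{Im}\tau$. Hence $\SL_2(\ZZ)$ permutes the triples $(\phi_\gamma,\ e_4|_4\gamma,\ e_6|_6\gamma)$, and $g_i$ is invariant in weight $w-2i$.

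Each $g_i$ is holomorphic, and it is a power series in $e^{2\pi i\tau/s}$ with coefficients in $\ZZ[e^{2\pi i/s}]$. Galois conjugation of the coefficients permutes the terms of $\Phi$, by multiplying $b$ by a unit modulo $\delta$. Thus $g_i$ is a modular form of level one and weight $w-2i$ with Fourier coefficients in $\ZZ$. Such a form is an integral combination of monomials of the same weight in $e_4$, $e_6$, and $\Delta=(e_4^3-e_6^2)/1728$; see \cite{lang76} Chapter X, \S4. We may then write $g_i=G_i(e_4,e_6)$, where $1728^nG_i\in\ZZ[X_2,X_3]$ is homogeneous of weight $w-2i$. Define
\[
\Tr_sG=\sum_iX_1^i\,G_i(X_2,X_3).
\]
This polynomial is homogeneous of weight $w$, so its degree is at most $3n$. Taking $Z=e_2(\tau)$ gives \eqref{traceformula}.

To bound its coefficients, let $x\in\CC^3$ satisfy $|x_1|=|x_2|=1$ and $|x_3|=2$. Then $3\le|x_2^3-x_3^2|\le5$. By the uniformization of elliptic curves, $x_2=\lambda^4e_4(\tau)$ and $x_3=\lambda^6e_6(\tau)$ for some $\lambda\ne0$ and some $\tau$ in the standard fundamental domain. The $j$-invariant of $\tau$ has absolute value at most $576$, so $\tau$ lies in a fixed compact set. Since $1728\lambda^{12}\Delta(\tau)=x_2^3-x_3^2$, both $\lambda$ and $\lambda^{-1}$ are bounded. We have
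\[
(\Tr_sG)(x)=\lambda^w\,\Phi(\tau,\lambda^{-2}x_1).
\]
As $\operatorname{Im}\gamma\tau\ge\sqrt3/(2s)$, the bound \eqref{growth} shows that all the arguments of $G$ occurring in $\Phi(\tau,\lambda^{-2}x_1)$ are $O(s^{12})$. There are at most $s^2$ terms, so $|(\Tr_sG)(x)|\le(2s)^{O(n)}$. By Cauchy's inequalities, the same bound holds for the coefficients of $\Tr_sG$, of which there are at most $(3n+1)^3$.
\end{proof}

\begin{obs}\label{power}
Apply \eqref{traceformula} to the powers of a single variable. For each $k=2,4,6$, it shows that all the power sums of the numbers $a^ke_k(\gamma\tau)$, $\gamma\in\mathcal M_s$, lie in $\QQ(e_2(\tau),e_4(\tau),e_6(\tau))$. We recover the classical fact that $E_2(z^s)$, $E_4(z^s)$, $E_6(z^s)$ are algebraic over $\QQ(E_2(z),E_4(z),E_6(z))$ for every $z\in D\setminus\{0\}$.
\end{obs}

\subsection{Isolating one term of a trace}

Let $\gamma_0\in\mathcal M_s$ be the matrix with $a=s$ and $\delta=1$, so that $\gamma_0\tau=s\tau$.

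\begin{lemma}\label{isolate}
Assume that $\operatorname{Im}\tau\ge2$, and put $u_\gamma=\delta^{-4}e_4(\gamma\tau)$ for $\gamma\in\mathcal M_s$. For any complex numbers $(y_\gamma)_{\gamma\in\mathcal M_s}$, we have
\[
|y_{\gamma_0}|\le3^{\sigma(s)}\max_{0\le i<\sigma(s)}\Big|\sum_{\gamma\in\mathcal M_s}y_\gamma u_\gamma^i\Big|.
\]
\end{lemma}

\begin{proof}
The expansion of $E_4$ shows that $|e_4(\tau')-1|\le1/4$ if $\operatorname{Im}\tau'\ge2$, and that $|e_4(\tau')|\le3$ if $\operatorname{Im}\tau'\ge\sqrt3/2$. In particular, $|u_{\gamma_0}|\ge3/4$.

Let $\gamma\ne\gamma_0$, so that $\delta\ge2$. We have
\[
u_\gamma=\frac1{2\zeta(4)}\sum_{\mu\in\Omega\setminus\{0\}}\mu^{-4},\qquad\text{where }\ \Omega=\ZZ(a\tau+b)+\ZZ\delta .
\]
A non-zero element of $\Omega$ is either a multiple of $\delta$, or has imaginary part of absolute value at least $2$. Choosing a reduced basis, we can therefore write $\Omega=\mu_0(\ZZ\tau'+\ZZ)$ with $|\mu_0|\ge2$ and $\operatorname{Im}\tau'\ge\sqrt3/2$. Thus $|u_\gamma|=|\mu_0^{-4}e_4(\tau')|\le1/4$.

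Consequently, the polynomial
\[
R(X)=\prod_{\gamma\ne\gamma_0}\frac{X-u_\gamma}{u_{\gamma_0}-u_\gamma}
\]
has degree less than $\sigma(s)$ and satisfies $\|R\|\le3^{\sigma(s)}$. The lemma follows from the identity $y_{\gamma_0}=\sum_\gamma y_\gamma R(u_\gamma)$.
\end{proof}

\subsection{Jets at a power of a point}

We extend $\Tr_s$ to $\QQ[X_0,X_1,X_2,X_3]$ by $\QQ[X_0]$-linearity.

\begin{coro}\label{descent}
Let $K,L\ge1$, $1\le s\le L$, and $0\le t<L$ be integers, and assume that $\sigma(s)\le4s$. There are $\ZZ$-linear maps
\[
\mathcal A(K,L)\longrightarrow\mathcal A(sK,24L),\qquad A\longmapsto A_{s,t,i}\qquad(0\le i<\sigma(s)),
\]
such that $\|A_{s,t,i}\|\le(3KL)^{c_4L}H(A)$ for an absolute constant $c_4$, and such that
\[
|(\partial^tF_A)(z^s)|\le3^{4L}\max_{0\le i<\sigma(s)}|F_{A_{s,t,i}}(z)|
\]
whenever $0<|z|\le e^{-4\pi}$.
\end{coro}

\begin{proof}
By \eqref{ram}, the integer polynomial $v^tA$ has degree at most $K$ in $X_0$ and total degree at most $4L$ in $X_1,X_2,X_3$, and $\|v^tA\|\le(12K+48L)^t\|A\|$. Put
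\[
A_{s,t}=s^{24L}\,(v^tA)(X_0^s,\ s^{-2}X_1,\ s^{-4}X_2,\ s^{-6}X_3),\qquad
A_{s,t,i}=1728^{8L}\Tr_s(X_2^iA_{s,t}).
\]
As $i<4L$, the polynomial $X_2^iA_{s,t}$ has integer coefficients and total degree at most $8L$ in $X_1,X_2,X_3$. The assertions on the integrality, the degrees, and the norm of $A_{s,t,i}$ follow from Proposition \ref{trace} and from $s\le L$.

Write $z=e^{2\pi i\tau}$ with $\operatorname{Im}\tau\ge2$, and put $y_\gamma=A_{s,t}(z,\mathbf e_\gamma(\tau))$. The second coordinate of $\mathbf e_\gamma(\tau)$ is $s^4u_\gamma$. Therefore
\[
F_{A_{s,t,i}}(z)=1728^{8L}s^{4i}\sum_{\gamma\in\mathcal M_s}y_\gamma u_\gamma^i,\qquad y_{\gamma_0}=s^{24L}\,12^t\,(\partial^tF_A)(z^s),
\]
and Lemma \ref{isolate} gives the required inequality.
\end{proof}

\section{Counting polynomials modulo a given polynomial}\label{seccount}

This section is elementary, and it takes the place of elimination theory. We fix $\theta\in\CC^3$ and put $\rho=\max\{1,|\theta_1|,|\theta_2|,|\theta_3|\}$.

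\subsection{A covering lemma}

\begin{lemma}\label{cover}
Let $P\in\ZZ[Y_1,Y_2,Y_3]$ be non-zero, of degree at most $d$. Let $D_1,D_2,D_3,W\ge1$ be integers, and put $V=D_1D_2D_3$. Let $\mathcal B$ be the set of all $B\in\ZZ[Y_1,Y_2,Y_3]$ with $H(B)\le W$ and $\deg_{Y_k}B<D_k$ for $k=1,2,3$. Then $\mathcal B$ has a partition into $N$ classes, where
\begin{equation}\label{entropy}
\log N\le V\Big(\log(5\|P\|)+d\Big(\frac1{D_1}+\frac1{D_2}+\frac1{D_3}\Big)\log W\Big),
\end{equation}
such that any two elements $B,B'$ of the same class satisfy
\[
|B(\theta)-B'(\theta)|\le4WV\rho^{D_1+D_2+D_3}\,|P(\theta)|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of integer polynomials $Q$, including $0$, with $H(Q)\le W/\|P\|$ and $\deg_{Y_k}Q<D_k-d$ for all $k$. The number of monomials allowed in $Q$ is $V'=\prod_k\max\{0,D_k-d\}$. We have
\[
\#\mathcal Q\ge\Big(\frac{W}{\|P\|}\Big)^{V'},\qquad 0\le V-V'\le dV\sum_k\frac1{D_k}.
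\]

Choose a maximal family $B_1,\dots,B_n$ in $\mathcal B$ for which the sets $B_j+P\mathcal Q$ are pairwise disjoint. Each of these sets has $\#\mathcal Q$ elements, all of height at most $2W$ and of degree less than $D_k$ in $Y_k$. Hence $n\,\#\mathcal Q\le(5W)^V$, and
\[
\log n\le V\log5+V'\log\|P\|+(V-V')\log W .
\]
This is at most the right-hand side of \eqref{entropy}.

By maximality, every $B\in\mathcal B$ belongs to $B_j+P(\mathcal Q-\mathcal Q)$ for some $j$. We classify $B$ by the smallest such $j$. Two elements of the same class differ by a product $PQ$, where $H(Q)\le4W$ and $\deg_{Y_k}Q<D_k$ for all $k$. Such a $Q$ satisfies $|Q(\theta)|\le4WV\rho^{D_1+D_2+D_3}$.
\end{proof}

\subsection{Change of generators}

We write $\mathbf 1_I$ for the characteristic function of a set $I$.

\begin{lemma}\label{change}
Let $I,I'\subset\{1,2,3\}$ and $\omega=(\omega_0,\dots,\omega_3)\in\CC^4$. Assume that $\omega_0$ is algebraic over $\QQ(\theta_k : k\in I)$, and that $\omega_1,\omega_2,\omega_3$ are algebraic over $\QQ(\theta_k : k\in I')$. Then there are a finite set $\mathcal J$ and a constant $c_5>0$ with the following property. For all integers $n_0,n\ge1$, there are $\ZZ$-linear maps
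\[
\mathcal A(n_0,n)\longrightarrow\ZZ[Y_1,Y_2,Y_3],\qquad G\longmapsto G^{(j)}\qquad(j\in\mathcal J),
\]
such that
\begin{enumerate}
\item $\deg_{Y_k}G^{(j)}\le c_5\big(n_0\mathbf 1_I(k)+n\mathbf 1_{I'}(k)\big)$ for $k=1,2,3$;
\item $\|G^{(j)}\|\le e^{c_5(n_0+n)}\|G\|$;
\item $|G(\omega)|\le e^{c_5(n_0+n)}\max_{j\in\mathcal J}|G^{(j)}(\theta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu=0,\dots,3$, choose an equation
\[
b_\nu(\theta)\,\omega_\nu^{r_\nu}=\sum_{0\le j<r_\nu}b_{\nu,j}(\theta)\,\omega_\nu^j,\qquad b_\nu(\theta)\ne0 .
\]
Here $b_\nu$ and $b_{\nu,j}$ are integer polynomials in the variables indexed by $I$ if $\nu=0$, and by $I'$ otherwise. This equation provides a square matrix $M_\nu$, with entries integer polynomials in the same variables, whose value at $\theta$ expresses multiplication by $b_\nu(\theta)\omega_\nu$ on the family $1,\omega_\nu,\dots,\omega_\nu^{r_\nu-1}$.

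For $0\le p\le m$, the number $b_\nu(\theta)^m\omega_\nu^p$ is then a linear combination of this family, whose coefficients are the values at $\theta$ of entries of $b_\nu^{m-p}M_\nu^p$. These entries have degree $O(m)$ and norm $e^{O(m)}$. Multiplying four such expressions for each monomial, and extending by linearity, we obtain
\[
b_0(\theta)^{n_0}\,(b_1b_2b_3)(\theta)^{n}\,G(\omega)=\sum_{j\in\mathcal J}G^{(j)}(\theta)\,\omega_0^{j_0}\omega_1^{j_1}\omega_2^{j_2}\omega_3^{j_3},
\]
where $\mathcal J=\prod_\nu\{0,\dots,r_\nu-1\}$ and the $G^{(j)}$ satisfy (1) and (2). Since no $b_\nu(\theta)$ vanishes, (3) follows as well.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

By Remark \ref{power}, all the hypotheses of Theorem \ref{main} are preserved when $z$ is replaced by a power of itself and $\theta$ is left unchanged. We may thus assume that $0<|z|\le e^{-4\pi}$.

Let $P$, $d$, $h$, $\ell$, and $T$ be as in the statement, and note that $\ell\ge1$ and $d\ell\le T$. Let $C$ be a large integer, to be chosen in terms of $z$ and $\theta$ only. The constants $c_6,\dots,c_{10}$ below, and those implied by the symbol $\ll$, depend only on $z$ and $\theta$; in particular, they do not depend on $C$. Put
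\[
\Lambda=C\ell,\qquad S=\lceil C\sqrt{\ell}\,\rceil,\qquad\Sigma=\{1\le s\le S \mid \sigma(s)\le4s\}.
\]
The three parts of the theorem are proved together, with the following choices.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{part} & K & L & I & I'\\ \hline
(1) & \lceil C^3T\rceil & SK & \{1,2,3\} & \{1,2,3\}\\
(2) & \lceil C^3T\rceil & C^2Sd & \emptyset & \{1,2,3\}\\
(3) & \lceil C^3d\ell\rceil & S\lceil C^3T\rceil & \{1\} & \{2,3\}
\end{array}
\]
In each case, Lemma \ref{change} applies to $\omega=(z,E_2(z),E_4(z),E_6(z))$ with the sets $I$ and $I'$ of the table.

\begin{lemma}[Parameters]\label{lemma1}
If $C$ is large enough, then
\[
S\le L,\qquad\log(3KL)\le\Lambda\le K,\qquad\kappa\Lambda\le(\#\Sigma)^2\le S^2\le4C\Lambda .
\]
\end{lemma}

\begin{proof}
The inequalities $S\le L$ and $\Lambda\le K$ are clear from the table, and $S\le2C\sqrt\ell$ gives $S^2\le4C\Lambda$. In all cases, $K\le2C^3T$ and $L\le2C^3ST$. Since $T\le(h+d)\ell\le e^{2\ell}$ and $S\le2Ce^{\ell}$, we get $3KL\le24C^7e^{5\ell}$, which is at most $e^{C\ell}$ for large $C$.

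Finally,
\[
\sum_{s\le S}\frac{\sigma(s)}{s}=\sum_{k\le S}\frac1k\Big\lfloor\frac Sk\Big\rfloor\le\zeta(2)S<2S ,
\]
so that $\#\Sigma\ge S/2$. Hence $(\#\Sigma)^2\ge C\Lambda/4\ge\kappa\Lambda$ as soon as $C\ge4\kappa$.
\end{proof}

Let $\mathcal X$ be the set of quadruples $x=(s,t,i,j)$ with $s\in\Sigma$, $0\le t<L$, $0\le i<\sigma(s)$, and $j\in\mathcal J$. By Lemma \ref{lemma1},
\begin{equation}\label{index}
\#\mathcal X\le4S^2L\,\#\mathcal J\le c_6\,CL\Lambda .
\end{equation}
We compose the maps of Corollary \ref{descent} with those of Lemma \ref{change} for $n_0=SK$ and $n=24L$. This gives $\ZZ$-linear maps
\[
B_x:\mathcal A(K,L)\longrightarrow\ZZ[Y_1,Y_2,Y_3],\qquad B_x(A)=(A_{s,t,i})^{(j)}\qquad(x\in\mathcal X).
\]
For a large enough integer $c_7$, put
\[
D_k=c_7\big(SK\,\mathbf 1_I(k)+L\,\mathbf 1_{I'}(k)\big),\qquad W=\big\lceil e^{c_7(L\Lambda+SK)}\big\rceil .
\]
The $D_k$ are positive, because $I\cup I'=\{1,2,3\}$. The same two statements show that
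\begin{equation}\label{dominate}
\max_{s\in\Sigma,\ 0\le t<L}|(\partial^tF_A)(z^s)|\le W\max_{x\in\mathcal X}|B_x(A)(\theta)|
\end{equation}
for every $A\in\mathcal A(K,L)$. They also show that, if $\log H(A)\le L\Lambda$, then every $B_x(A)$ lies in the set $\mathcal B$ attached to $D_1,D_2,D_3,W$ in Lemma \ref{cover}. Fix a partition of $\mathcal B$ into $N$ classes as in that lemma.

\begin{lemma}[Number of classes]\label{lemma2}
We have $\log N\le c_8\,KL^3/C^2$.
\end{lemma}

\begin{proof}
We apply \eqref{entropy}, using
\[
\log(5\|P\|)\le h+\log\big(5(d+1)^3\big)\ll T,\qquad\log W\ll L\Lambda+SK,\qquad d\Lambda\le CT .
\]

In part (1), we have $SK=L$ and $D_1=D_2=D_3=2c_7L$. Thus
\[
\log N\ll L^3(T+d\Lambda)\ll CTL^3\le KL^3/C^2 .
\]

In part (2), we have $D_1=D_2=D_3=c_7L$ and $dS=L/C^2$. Thus
\[
\log N\ll L^3(T+d\Lambda)+dSKL^2\ll KL^3/C^2 .
\]

In part (3), we have $D_1=c_7SK$ and $D_2=D_3=c_7L$. Also $SK\le L$, so that $\log W\ll L\Lambda$. Since $CTS\le L/C^2$ and $d\Lambda\le K/C^2$, we get
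\[
\log N\ll SKL^2(T+d\Lambda)+d\Lambda L^3\ll KL^3/C^2 .\qedhere
\]
\end{proof}

We now fix $C$ so that Lemma \ref{lemma1} holds and $C\ge c_6c_8$.

\begin{lemma}[Auxiliary polynomial]\label{lemma3}
There is a non-zero $A\in\mathcal A(K,L)$ such that $\log H(A)\le L\Lambda$ and
\[
\max_{s\in\Sigma,\ 0\le t<L}|(\partial^tF_A)(z^s)|\le e^{c_9(L\Lambda+SK)}\,|P(\theta)|.
\]
\end{lemma}

\begin{proof}
More than $\exp(KL^4\Lambda)$ elements of $\mathcal A(K,L)$ have all their coefficients in the interval $[0,e^{L\Lambda}]$. To each such element $A'$, we attach the list of the classes of the polynomials $B_x(A')$, $x\in\mathcal X$. By \eqref{index} and Lemma \ref{lemma2}, the number of possible lists is at most
\[
N^{\#\mathcal X}\le\exp\Big(\frac{c_6c_8}{C}KL^4\Lambda\Big)\le\exp(KL^4\Lambda).
\]
Hence two distinct elements $A'$ and $A''$ have the same list.

Their difference $A=A'-A''$ is non-zero and has height at most $e^{L\Lambda}$. By Lemma \ref{cover} and the linearity of $B_x$,
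\[
|B_x(A)(\theta)|\le4WD_1D_2D_3\,\rho^{D_1+D_2+D_3}\,|P(\theta)|
\]
for all $x\in\mathcal X$. Since $\log W$ and the $D_k$ are all $\ll L\Lambda+SK$, the lemma follows from \eqref{dominate}.
\end{proof}

By Lemma \ref{lemma1}, Proposition \ref{lower} applies to the polynomial $A$ of Lemma \ref{lemma3}. Therefore
\[
|z|^{\kappa SKL^3}\le e^{c_9(L\Lambda+SK)}\,|P(\theta)| .
\]
In particular, $P(\theta)\ne0$. As $\Lambda\le K$, we obtain
\[
\log|P(\theta)|\ge-c_{10}\,SKL^3 .
\]
Now that $C$ is fixed, the table shows that $SKL^3$ is at most a constant times $S^4T^4$ in part (1), $S^4Td^3$ in part (2), and $S^4d\ell\,T^3$ in part (3). Since $S^4\le16C^4\ell^2$, these are the three bounds of Theorem \ref{main}. \hfill$\square$

\end{document}
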